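\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Compacts}{\mathfrak{K}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Kt}{K^{\mathrm{top}}_*}
\newcommand{\Kr}{K^{\mathrm{red}}_*}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[The Baum--Connes Conjecture by Subdivision]{A Short Proof of the Baum--Connes Conjecture for CAT(0)-Cubical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

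\begin{abstract}
We give a short proof that a second countable, locally compact group
acting properly on a CAT(0)-cubical space satisfies the Baum--Connes
conjecture with coefficients. Cocompactness, bounded geometry and finite
dimensionality are not needed. The proof takes a tensor product of
Julg--Valette cycles for an interval, one for each hyperplane, and
subdivides the interval more and more finely.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a second countable, locally compact group. The Baum--Connes
conjecture with coefficients \cite{BCH94} predicts that the $K$-theory
of reduced crossed products by $G$ can be computed from proper actions.
Precisely, it says that the assembly map
\begin{equation}\label{eq-assembly}
\mu_A\colon K^G_*(\underline{E}G;A)\longrightarrow K_*(C^*_r(G,A))
\end{equation}
is bijective for all separable $G$-$C^*$-algebras $A$. This fails for
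some groups \cite{HLS02}. Higson and Kasparov proved it for a-T-menable
groups, using Bott periodicity in infinite dimensions \cite{HK01}.
Brodzki, Guentner, Higson and Nishikawa later found a geometric proof
of the following case, which is the main theorem of \cite{BGHN21}.

\begin{theoremA*}
Suppose that $G$ acts properly and cocompactly on a $\CAT(0)$-cubical
space of bounded geometry. Then \eqref{eq-assembly} is an isomorphism
for every separable $G$-$C^*$-algebra $A$.
\end{theoremA*}

Their proof has three parts. The first, which occupies the paper
\cite{BGH19}, constructs the Julg--Valette cycle of the cubical space
and deforms it to the unit of $KK_G(\C,\C)$. The second joins that cycle,
by a homotopy of unbounded operators, to one made from Witten-type
de~Rham operators. The third is Nishikawa's direct splitting method
\cite{Nis19}. Nishikawa subsequently removed the cocompactness
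hypothesis by developing a theory of crossed products of localization
algebras \cite{Nis21}.

The aim of this note is to replace all three parts by short arguments.
We let $G$ act on the cube that has one coordinate for each hyperplane,
by permuting the coordinates and reversing finitely many of them. We cut
each coordinate interval into $2m$ edges and form the Julg--Valette
cycle $(H_m,F_m)$ of the resulting product of paths. The cube is
infinite-dimensional, but $F_m$ is a direct sum of finite matrices.
Three observations then prove the theorem.
\begin{enumerate}[\rm (i)]
\item Each cycle represents $1$. To see this we deform a single matrix,
the one that reverses the interval.
\item The cycles are almost invariant uniformly in $m$, and they become
local as $m\to\infty$.
\item A sequence of cycles with these two properties forces $\mu_A$ to
be bijective, by a diagram chase.
\end{enumerate}
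The only geometry needed for Theorem~A is that hyperplanes have two
sides and that counting them gives the edge-path distance. The only
facts quoted about the assembly map are standard ones that hold for
every group. They are listed in Section~\ref{sec-criterion}.

With two more paragraphs the argument gives a stronger statement.

\begin{theoremB*}
Suppose that $G$ acts by automorphisms on any $\CAT(0)$-cubical space,
and that the vertex stabilizers are compact and open. Then
\eqref{eq-assembly} is an isomorphism for every separable
$G$-$C^*$-algebra $A$, and $G$ is $K$-amenable.
\end{theoremB*}

This contains both of the consequences drawn in
\cite[Theorem~B]{BGHN21}; the three particular cycles compared there
play no role here. It also covers locally finite spaces of infinite
dimension, an extension raised in the introduction to \cite{BGHN21},
and so it applies to Thompson's group $F$ \cite{Far03}.

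Several ideas are borrowed. The cycles go back to Julg and Valette
\cite{JV84} for trees, and to \cite{BGH19} for cubical spaces with
weighted hyperplanes. Infinite tensor products with growing weights
appear in \cite{HK01}. Using hyperplanes as coordinates is standard
(see \cite{NR98}), and deforming a representation one generator at a
time is in the spirit of \cite{Cun83}. The plan of making the
Julg--Valette cycle local is that of \cite{BGHN21}, and our subdivisions
are a discrete substitute for the differential forms used there.
Theorem~\ref{thm-criterion} and the algebra $\cL$ of
Section~\ref{sec-proofs} are analogues, for sequences, of Theorem~C and
the representable localization algebra of \cite{Nis21}. Playing a
product of copies of a class against a direct sum is a device from work
on the Farrell--Jones conjecture \cite{BLR08}. We use no theorem from
the papers named in this paragraph.

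Section~\ref{sec-criterion} contains the diagram chase.
Section~\ref{sec-cube} describes the cube, and Section~\ref{sec-cycles}
constructs the cycles and shows that they represent $1$. Theorems~A
and~B are proved in Section~\ref{sec-proofs}.

\section{Sequences of Cycles and the Assembly Map}\label{sec-criterion}

In this section $G$ is any second countable, locally compact group, and
$G$-$C^*$-algebras are separable and trivially graded. We write $\Kt(A)$
and $\Kr(A)$ for the source and target of $\mu_A$. A $G$-$C^*$-algebra
is \emph{proper} if there is a nondegenerate equivariant
$*$-homomorphism from $C_0(Z)$ to the center of its multiplier algebra,
for some second countable, locally compact, proper $G$-space $Z$. We
shall use the following facts.
\begin{enumerate}[\rm (F1)]
\item $\Kt$ and $\Kr$ are functors on the category $KK_G$, and $\mu$ is
a natural transformation \cite{Kas88,BCH94}. Both functors commute with
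countable $c_0$-direct sums; for $\Kt$ see \cite[Section~7]{CE01}.
\item If $B$ is proper, then $\mu_B$ is an isomorphism \cite{CEM01}, and
the full and reduced crossed products of $B$ coincide
\cite[Section~5]{AD02}.
\item An extension of $G$-$C^*$-algebras whose reduced crossed products
form an exact sequence has six-term exact sequences in $\Kt$ and $\Kr$,
and $\mu$ is a morphism between them \cite[Section~4]{CE01}; see also
\cite[Section~4]{BGW16}.
\end{enumerate}
Note that (F3) applies to $0\to J\to E\to E/J\to0$ whenever $E/J$ is
proper. Indeed $C^*_r(G,E)/C^*_r(G,J)$ lies between the full and reduced
crossed products of $E/J$, which agree by (F2).

Let $H_1,H_2,\dots$ be separable $G$-Hilbert spaces, and let $L$ be a
separable $G$-$C^*$-algebra with equivariant inclusions
\[
I=\bigoplus_m\Compacts(H_m)\ \subseteq\ L\ \subseteq\ \prod_m\Compacts(H_m).
\]
Since $L$ acts by compact operators on $H_m$, this space, with the
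trivial grading and the zero operator, defines a class
$\varepsilon_m\in KK_G(L,\C)$.

\begin{theorem}\label{thm-criterion}
Assume that $L/I$ is proper, and that some $\beta\in KK_G(\C,L)$
satisfies $\beta\otimes_L\varepsilon_m=1$ for all $m$. Then $\mu_A$ is
an isomorphism for every $A$.
\end{theorem}

\begin{proof}
Put $E=L\otimes_{\max}A$ and $J=\bigoplus_m\Compacts(H_m)\otimes A$.
The quotient $E/J=(L/I)\otimes_{\max}A$ is proper, so $\mu_{E/J}$ is
bijective and (F3) applies. Tensoring with $A$ gives $KK_G$-morphisms
$\beta\colon A\to E$ and $\varepsilon_m\colon E\to A$ with
$\varepsilon_m\beta=1_A$. By (F1), each class in $\Kt(J)$ or $\Kr(J)$
comes from finitely many summands. Therefore
\begin{equation}\label{eq-finite}
\text{a class that comes from $J$ is killed by $\varepsilon_m$ for all large $m$.}
\end{equation}

Let $x\in\Kt(A)$ satisfy $\mu x=0$. The image of $\beta x$ in
$\Kt(E/J)$ is killed by $\mu$, so it is zero. Thus $\beta x$ comes from
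$J$, and $x=\varepsilon_m\beta x=0$ by \eqref{eq-finite}. This proves
injectivity for every coefficient algebra, and in particular for $J$.

Now let $y\in\Kr(A)$. The image of $\beta y$ in $\Kr(E/J)$ is $\mu z$
for some $z\in\Kt(E/J)$. If $\partial$ is the boundary map, then
$\mu_J\partial z=\partial\mu z=0$. Hence $\partial z=0$, and $z$ lifts
to some $x\in\Kt(E)$. The difference $\beta y-\mu x$ comes from $J$, so
$y=\varepsilon_m\beta y=\mu(\varepsilon_m x)$ for large $m$.
\end{proof}

\section{The Cube of Hyperplanes}\label{sec-cube}

From now on $G$ acts by automorphisms on a $\CAT(0)$-cubical space $X$,
with compact open vertex stabilizers. Until the proof of Theorem~B we
assume that $X$ is locally finite. These conditions hold in Theorem~A,
and local finiteness will be used only in Lemma~\ref{lem-geometry}.

Each hyperplane divides $X$ in two, and the edge-path distance $d$
between two vertices is the number of hyperplanes separating them
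\cite{Sag95}. Fix a vertex $o$, with stabilizer $U$, and let $s(g)$ be
the finite set of hyperplanes separating $o$ from $go$. Writing $\sd$
for symmetric difference, we have
\begin{equation}\label{eq-cocycle}
s(gg')=s(g)\sd g\,s(g').
\end{equation}
Let $W=\bigcup_g s(g)$. This set is $G$-invariant by \eqref{eq-cocycle},
and countable because $G/U$ is. Its elements have open stabilizers. For
a function $v$ on $W$ we write $(gv)(h)=v(g^{-1}h)$.

\begin{definition}
The cube $Q$ is the set of finitely supported functions
$y\colon W\to[0,1]$. It is the union of the faces $[0,1]^Y$ over the
finite sets $Y\subseteq W$. Its vertex set $Q^0$ consists of the
$\{0,1\}$-valued functions. By \eqref{eq-cocycle}, $G$ acts on $Q$ by
\[
(g\cdot y)(h)=\begin{cases}
y(g^{-1}h)& h\notin s(g),\\ 1-y(g^{-1}h)& h\in s(g).
\end{cases}
\]
\end{definition}

\begin{lemma}\label{lem-geometry}\leavevmode
\begin{enumerate}[\rm (i)]
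\item Every vertex of $Q$ has compact open stabilizer.
\item There is a $U$-invariant function $w\colon W\to(0,\infty)$ such
that $\{w\le R\}$ is finite for each $R$, and $gw-w$ is bounded for
each $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of the vertex with support $S$ contains the elements of
$U$ that fix $S$ pointwise, so it is open, and hence closed. Its
elements satisfy $s(g)=S\sd gS$, so that $d(o,go)\le2\,\#S$. By local
finiteness they lie in finitely many cosets of $U$. This proves (i).
For (ii), let $w(h)$ be the edge-path distance from $o$ to the nearest
midpoint of an edge cut by $h$. Then $|gw-w|\le d(o,go)$.
\end{proof}

We shall map $Q$ to a locally compact space of measures, of the kind
used by Kasparov and Skandalis \cite{KS03}.

\begin{lemma}\label{lem-Z}
There are a second countable, locally compact, proper $G$-space $Z$ and
an equivariant map $p\colon Q\to Z$ that is continuous on each face
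$[0,1]^Y$.
\end{lemma}

\begin{proof}
The positive measures of mass at most $1$ on the countable set $Q^0$
form a compact metrizable $G$-space under pointwise convergence. Let
$Z$ be the open subset of measures of mass greater than $\frac12$. If
$C\subseteq Z$ is compact, then a single finite set
$\Sigma\subseteq Q^0$ has $\nu(\Sigma)>\frac12$ for all $\nu\in C$. So
$gC\cap C\ne\emptyset$ implies $g\Sigma\cap\Sigma\neq\emptyset$, which
confines $g$ to a compact set by Lemma~\ref{lem-geometry}(i). Thus $Z$
is proper. Let $p(y)$ be the probability measure that gives the vertex
$q$ the mass $\prod_h\bigl(1-|y(h)-q(h)|\bigr)$. This formula is
equivariant, and continuous on each face.
\end{proof}

\section{The Subdivided Julg--Valette Cycles}\label{sec-cycles}

Fix $m\ge1$ and cut $[0,1]$ into $2m$ equal edges. Let $V$ be the graded
Hilbert space with orthonormal basis $e_0,\dots,e_{4m}$, where $e_j$ has
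the parity of $j$. We regard $e_j$ as the vertex or edge centered at
$j/4m$. Define operators $\sigma$ and $c$ on $V$ by
\[
\sigma e_j=e_{4m-j};\qquad
ce_0=0,\quad ce_{2k}=e_{2k-1},\quad ce_{2k-1}=e_{2k}\quad(1\le k\le2m).
\]
The reversal $\sigma$ is a \emph{symmetry}, by which we mean an even
self-adjoint unitary. The operator $c$ is odd and self-adjoint, and
$c^2$ is the projection onto $e_0^\perp$.

\begin{lemma}\label{lem-interval}
There is a path of symmetries from $\sigma$ to a symmetry $\rho$ that
fixes $e_0$ and commutes with $c$.
\end{lemma}

\begin{proof}
Let $\rho$ fix $e_0$, agree with $\sigma$ on the odd basis vectors, and
agree with $c\sigma c$ on the remaining even ones, so that
$\rho e_{2k}=e_{4m+2-2k}$ for $k\geq1$. Then $\rho$ commutes with $c$.
On the even basis vectors, $\sigma$ and $\rho$ are both involutions with
exactly one fixed point. Hence $\rho=u\sigma u^*$ for an even unitary
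$u$, and the group of even unitaries is connected.
\end{proof}

Let $H_m$ be the graded tensor product of copies of $V$ indexed by $W$,
relative to the vector $e_0$. That is, $H_m$ is the completed union of
the graded tensor products over the finite sets $Y\subseteq W$, where
all omitted factors are $e_0$. Let $P_Y$ be the finite-rank projection
onto the tensor product over $Y$. After ordering $W$, the elementary
tensors give an orthonormal basis $\{e_y\}$ of $H_m$, indexed by the
points $y\in Q$ whose coordinates are multiples of $1/4m$.

For a homogeneous operator $T$ on $V$, let $T_h$ denote $T$ acting in
the factor $h$. For $g\in G$, let $u_g$ be the unitary that permutes the
factors. Both are formed with the Koszul sign rule. Thus operators in
different factors commute in the graded sense, and
$u_gT_hu_g^*=T_{gh}$. By \eqref{eq-cocycle}, \emph{every} symmetry
$\tau$ of $V$ gives a unitary representation
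\[
\pi_\tau(g)=\Bigl(\prod_{h\in s(g)}\tau_h\Bigr)u_g .
\]
It is continuous, since the elements of $U$ that fix $Y$ pointwise act
trivially on the range of $P_Y$. Unless we say otherwise, $G$ acts on
$H_m$ by $\pi_\sigma$, for which
\begin{equation}\label{eq-geometric}
\pi_\sigma(g)e_y=\pm e_{g\cdot y}.
\end{equation}

For $v\colon W\to[0,\infty)$, define $D_v=\sum_hv(h)c_h$ on the span of
the $e_y$, where the sum is finite. The space $H_m$ is the direct sum,
over the finite sets $S\subseteq W$, of the finite-dimensional spaces
$H_m(S)$ spanned by those $e_y$ for which $y$ has support exactly $S$.
On $H_m(S)$ the $c_h$ with $h\in S$ are anticommuting self-adjoint
unitaries, and the others vanish. So
\begin{equation}\label{eq-clifford}
D_v^2=|v|_S^2\ \text{ on $H_m(S)$},\qquad\text{where}\quad
|v|_S^2=\sum_{h\in S}v(h)^2 .
\end{equation}
The same formula holds for any real-valued $v$.

\begin{definition}
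Let $F^v_m=\sign(D_v)$. On $H_m(S)$ this is $D_v/|v|_S$, or zero if
$|v|_S=0$. Let $F_m=F_m^w$, with $w$ as in Lemma~\ref{lem-geometry}(ii).
\end{definition}

Each $F^v_m$ is an odd self-adjoint contraction that commutes with every
$P_Y$, and $F_m^2=1-P_\emptyset$. The point of the next estimate is that
it is uniform in $m$.

\begin{lemma}\label{lem-weights}
If $v-w$ is bounded, then $\sup_m\|(F^v_m-F_m)(1-P_Y)\|\to0$ as the
finite set $Y$ increases to $W$.
\end{lemma}

\begin{proof}
Suppose that $|v-w|\le C$. Given $R>0$, let $N=\#\{w\le R\}$, and let
$Y$ contain the finite set $\{w\le R\sqrt N\}$. If $S\not\subseteq Y$,
then $|w|_S^2>R^2N$, and so
\[
\#S\le N+R^{-2}|w|_S^2\le 2R^{-2}|w|_S^2 .
\]
By \eqref{eq-clifford}, the norm of $F^v_m-F_m$ on $H_m(S)$ is
\[
\Bigl|\frac{v}{|v|_S}-\frac{w}{|w|_S}\Bigr|_S
\le\frac{2|v-w|_S}{|w|_S}\le\frac{2C\sqrt{\#S}}{|w|_S}\le\frac{3C}{R},
\]
where $v/|v|_S$ is read as zero if $|v|_S=0$.
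\end{proof}

Given $g\in G$, let $v$ be obtained from $w$ by setting it to zero on
the finite set $g^{-1}s(g)$. Then $v-w$ and $gv-w$ are bounded. The
operator $u_gD_vu_g^*=D_{gv}$ does not involve the factors in $s(g)$, so
it commutes with $\tau_h$ for $h\in s(g)$. Hence $\pi_\tau(g)$
conjugates $F^v_m$ to $F^{gv}_m$, and
\begin{equation}\label{eq-almost}
\pi_\tau(g)F_m\pi_\tau(g)^*-F_m
=\pi_\tau(g)(F_m-F^v_m)\pi_\tau(g)^*+(F^{gv}_m-F_m).
\end{equation}
The right side is compact by Lemma~\ref{lem-weights}. The left side
depends only on the coset $gU$, so it is continuous in $g$. Thus
$(H_m,\pi_\tau,F_m)$ is a cycle for $KK_G(\C,\C)$, for every symmetry
$\tau$.

\begin{theorem}\label{thm-one}
For every $m$, the cycle $(H_m,\pi_\sigma,F_m)$ represents
$1\in KK_G(\C,\C)$.
\end{theorem}

\begin{proof}
The operator $\pi_\tau(g)$ is norm-continuous in $\tau$, uniformly on
each coset $gU$. So the path in Lemma~\ref{lem-interval} gives a
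homotopy from our cycle to $(H_m,\pi_\rho,F_m)$.

Since $\rho$ commutes with $c$, the operator $F^1_m$ associated to the
constant function $1$ commutes with $\pi_\rho$. Put
$T_t=(1-t)F_m+tF^1_m$ for $0\le t\le1$. A convex combination of two unit
vectors with nonnegative entries has squared length at least $\frac12$.
So by \eqref{eq-clifford}, $T_t^2\ge\frac12$ on $H_m(S)$ for
$S\ne\emptyset$, while $T_t=0$ on $H_m(\emptyset)$. By continuous
functional calculus, $\sign(T_t)$ is a norm-continuous path of odd,
self-adjoint, $U$-invariant operators that have square $1-P_\emptyset$
and commute with $\pi_\rho$ modulo compact operators. It is therefore a
homotopy to $(H_m,\pi_\rho,F^1_m)$.

Since $\rho e_0=e_0$, the representation $\pi_\rho$ is trivial on the
even line $H_m(\emptyset)$. On the complement of that line $F^1_m$ is
an equivariant unitary. So the last cycle is the sum of the unit and a
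degenerate cycle.
\end{proof}

\section{Proofs of the Main Results}\label{sec-proofs}

We now let $m$ vary, and work in the $C^*$-algebra of bounded sequences
of operators on the spaces $H_m$, on which $G$ acts by conjugation. It
contains the ideal $I=\bigoplus_m\Compacts(H_m)$, the projections $P_Y$,
the grading operator $\Gamma$, and the sequences $F^v=(F^v_m)$ and
$F=(F_m)$. We represent $\phi\in C_0(Z)$ in it by
$\phi\,e_y=\phi(p(y))e_y$. This representation commutes with $\Gamma$
and each $P_Y$, and it is equivariant by \eqref{eq-geometric}.

\begin{lemma}\label{lem-local}
For all $v$, all finite $Y$ and all $\phi\in C_0(Z)$, we have
$[F^vP_Y,\phi]\in I$.
\end{lemma}

\begin{proof}
The space $V$ is the direct sum of the $c$-invariant subspaces $\C e_0$
and $\C e_{2k-1}\oplus\C e_{2k}$. Tensor products of these split
$P_YH_m$ into blocks invariant under $F^v_m$ and $\phi$. The points $y$
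that index one block differ by at most $1/4m$ in each coordinate. Since
$\phi\circ p$ is uniformly continuous on $[0,1]^Y$, there are numbers
$\delta_m\to0$ such that $\phi$ is within $\delta_m$ of a scalar on
every block. Hence $\|[F^v_mP_Y,\phi]\|\le2\delta_m$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\cL$ be the closure of the increasing union of the $C^*$-algebras
\[
\cL_Y=\{\,T : T=P_YTP_Y\text{ and }[T,\phi]\in I
\text{ for all }\phi\in C_0(Z)\,\}.
\]
Then $I\subseteq\cL\subseteq\prod_m\Compacts(H_m)$. An element $g$ maps
$\cL_Y$ into $\cL_{gY\cup s(g)}$, and an open subgroup fixes $\cL_Y$
pointwise. So $G$ acts continuously on $\cL$.

If $T$ is $\Gamma$, a function $\phi$, or some $F^v$, then
$TP_Y=P_YT\in\cL_Y$ for all $Y$; for $F^v$ this is
Lemma~\ref{lem-local}. So these operators multiply $\cL$. If $v-w$ is
bounded, then Lemma~\ref{lem-weights} gives
\[
F^v-F=\lim_Y\,(F^v-F)P_Y\in\cL .
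\]
Hence $g(F)-F\in\cL$ for every $g$, by \eqref{eq-almost}. Also
$1-F^2=P_\emptyset\in\cL$.

To obtain a separable algebra, let $\cM$ be the unital $C^*$-algebra
generated by $I$, $\Gamma$, $C_0(Z)$ and the countably many translates
$g(F)$, and put $L=\cL\cap\cM$. This is a separable, $G$-invariant ideal
of $\cM$ that contains $I$. The action of $C_0(Z)$ on $L/I$ is central
by the definition of $\cL$. It is nondegenerate: $p([0,1]^Y)$ is
compact, so an approximate unit $(\phi_n)$ of $C_0(Z)$ satisfies
$\phi_nP_Y\to P_Y$ in norm, and hence $\phi_nT\to T$ for all $T\in\cL$.
Thus $L/I$ is proper.

View $L$ as a Hilbert module over itself, graded by left multiplication
by $\Gamma$. The multiplier $F$ is odd, self-adjoint and $U$-invariant,
and $1-F^2$ and all $g(F)-F$ lie in $L$. So $(L,F)$ defines a class
$\beta\in KK_G(\C,L)$. The product $\beta\otimes_L\varepsilon_m$ is
represented by $(H_m,\pi_\sigma,F_m)$, so it equals $1$ by
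Theorem~\ref{thm-one}. Now apply Theorem~\ref{thm-criterion}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Cocompactness was never used, and local finiteness entered only through
Lemma~\ref{lem-geometry}. We prove that lemma for arbitrary $X$.

Part (i) is a form of Gerasimov's fixed point theorem \cite{Ger98}, and
here is a direct argument. Let $K$ be the stabilizer of the vertex of
$Q$ with support $S$. As before, $K$ is open and closed. For a vertex
$x$ of $X$, let $S_x$ be the symmetric difference of $S$ and the set of
hyperplanes separating $o$ from $x$. These finite sets are distinct, and
$S_{gx}=gS_x$ for $g\in K$. So $K$ permutes the vertices that minimize
$\#S_x$. Suppose there were infinitely many of these. Any infinite
family of sets of the same finite size has three members whose pairwise
intersections coincide \cite{ER60}; call them $S_x,S_{x'},S_{x''}$. Any
three vertices of $X$ have a median, a vertex that lies on the same side
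of each hyperplane as at least two of them \cite{Che00}. The median $z$
of $x,x',x''$ has $S_z=S_x\cap S_{x'}$, contrary to minimality. So $K$
has a finite orbit of vertices in $X$, and is therefore compact.

For (ii), write $G$ as an increasing union of compact symmetric sets
$C_n=UC_nU\supseteq U$, $n\geq1$, and put $K_n=(C_n)^n$, so that
$K_nK_k\subseteq K_{n+k}$. Define
\[
w(h)=\min\{\,n : h\in s(g)\text{ for some }g\in K_n\,\}.
\]
Each $K_n$ meets only finitely many cosets $gU$, so $\{w\le n\}$ is
finite. By \eqref{eq-cocycle}, $w$ is $U$-invariant and
$gs(g')\subseteq s(g)\cup s(gg')$. The inclusion gives
$w(gh)\le w(h)+n$ for $g\in K_n$, and by symmetry $|gw-w|\le n$.

The proof of Theorem~A now applies unchanged. Finally, the stabilizer of
a point $y\in Q$ is open, and it is compact because it fixes
$p(y)\in Z$. By \eqref{eq-geometric}, $\pi_\sigma$ is thus a direct sum
of representations induced from compact subgroups, and so it is weakly
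contained in the regular representation. That $1\in KK_G(\C,\C)$ is
represented by a cycle with this property, as Theorem~\ref{thm-one}
shows, is the definition of $K$-amenability \cite{JV84}.
\end{proof}

\end{document}
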